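# Prescribed Fluctuation Dissipation Ratio in Three-Dimensional Spin Glasses with Two Pure States

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that a nontrivial fluctuation dissipation ratio $x(q)$ can survive at infinite waiting time in a three-dimensional nearest neighbor Ising system at positive temperature. Every continuous $x(q)$ between $0$ and $1/2$, including the linear shape suggested by Franz and Rieger, is realized by a model with correlated couplings and only two pure states. We also prove that a measurement at fixed magnetic field ends up giving $x(q)=0$ in the aging region, both in this model and in the $\pm J$ Edwards Anderson model.

After a quench a spin glass ages, and its response and correlation functions cease to obey the fluctuation dissipation theorem (FDT). Mean field theory describes the violation by a function $x(q)$ of the value $q$ of the correlation, and relates this function to replica symmetry breaking [1].

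Franz and Rieger [2] measured it in the three-dimensional $\pm J$ Edwards Anderson (EA) model. At their longest waiting time they found $q_{EA}\approx0.72$, and an integrated response close to $0.2\,q^2$ at small $q$. They contrasted this with the value $x=0$ expected below $q_{EA}$ when there are two pure states [3], and left the long time limit open. Later simulations and experiments reached much longer times [4,5]. Franz, Mézard, Parisi and Peliti [6] argued that $x(q)$ is the static Parisi function in every stochastically stable short range system.

Exact results are scarce. Curved plots are known for ferromagnets at their lower critical dimension, where ordering requires $T=0$ [7,8], and for trap models, which have no spatial structure [9,10]. To our knowledge it has not been proved that a ratio strictly between zero and one can persist in the ordered phase of a three-dimensional short range system. In this note we give such a proof. We also determine the long time limit, in the aging region, of the finite field quantity measured in [2].

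We consider Ising spins on $\mathbb Z^3$ with nearest neighbor couplings $J_{ij}$. They start from a random configuration, and each undergoes heat-bath updates at rate one at temperature $T=1/\beta$. We write $\langle\cdots\rangle$ for the average over the dynamics and $[\cdots]_{\rm av}$ for the average over the couplings. Let
$$
C(t,t_w)=[\langle S_0(t)S_0(t_w)\rangle]_{\rm av},\qquad 
\chi(t,t_w)=T\,\partial_h[\langle S_0(t)\rangle]_{\rm av}\big|_{h=0},
$$
where the field $h$ acts on the origin during $[0,t_w]$. Following [2], $\chi(q,t_w)$ is the value of $\chi$ at a time $t$ with $C(t,t_w)=q$; any such time may be chosen. The ratio $x(q)$ is the derivative of its limit.

We call a law of the couplings *symmetric* if it is invariant under translations and under the gauge transformations $J_{ij}\to\eta_i\eta_jJ_{ij}$, $\eta_i=\pm1$. For such a law $\chi=T\partial_hM|_{h=0}$, where $M(t,t_w)$ is the thermoremanent magnetization left by a uniform field applied during $[0,t_w]$.

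**Theorem 1.** *Let $T>0$ and $0<q_{EA}<1$. Let $x:[0,q_{EA}]\to[0,1/2]$ be continuous, and put $x=1$ above $q_{EA}$. There is a symmetric law of the couplings, with all moments finite, that has the following properties.*

*(a) Almost surely there are exactly two pure states. They are related by spin reversal, and their Edwards Anderson parameter is $q_{EA}$.*

*(b) For every $0<q<q_{EA}$,*
$$
\lim_{t_w\to\infty}\chi(q,t_w)=\int_0^q x(q')\,dq'. \tag{1}
$$
*The limit holds uniformly for $0<q\le1$ if $t_w$ runs through a deterministic set $\mathcal T$ of density one on the scale $\ln\ln t_w$.*

*(c) The aging is ultrametric. With $\bar C=\min(C,q_{EA})$ and $t_3\ge t_2\ge t_1\to\infty$,*
$$\bar C(t_3,t_1)=\min\{\bar C(t_3,t_2),\bar C(t_2,t_1)\}+o(1).$$

The choice $q_{EA}=0.72$, $x(q)=0.4\,q$ gives exactly the parabola of [2]. A constant $x$ imitates one step of replica symmetry breaking. A decreasing $x$ is also allowed, so $dx/dq$ need not be a probability distribution.

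**Theorem 2.** *For any symmetric law with $[|J_{ij}|]_{\rm av}<\infty$ and any $T>0$,*
$$\lim_{\tau\to\infty}\ \sup_{h,\,t_w}|M(\tau+t_w,t_w)|=0 .$$
*For the $\pm J$ model the supremum is at most $c(T)(\ln\tau)^{-1/4}$ for $\tau\ge2$.*

Let $q_*=\inf_\tau\liminf_{t_w\to\infty}C(\tau+t_w,t_w)$ be the height of the plateau. Since $C$ is Lipschitz in $\tau$, the time needed to reach any $q<q_*$ diverges with $t_w$. Thus, at fixed $h\ne0$, the plot of $TM/h$ against $C$ comes down to zero for all $q<q_*$, whatever the structure of the equilibrium states. In the model of Theorem 1 we shall find $q_*\ge q_{EA}$, so the limits $h\to0$ and $t_w\to\infty$ do not commute there unless $x$ vanishes below $q_{EA}$.

The mechanism behind Theorem 1 is simple. Each spin follows a slow group of spins, which we call a switch. When that switch decays, a slower one takes over. The new switch may contain a trapped domain wall, which leaves the cluster below it free to polarize in the field. The escape of the wall then records the polarization.

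Trees of widely separated couplings appear in the highly disordered model of Newman and Stein [11]. The law of our lifetimes comes from the critical trap model of Bertin and Bouchaud [9].

Let us turn to the proofs. Below, $c$ denotes positive constants and $K_{ij}=\beta J_{ij}$.

**1)** <u>Two tools:</u>

Let $h$ act on one site $i$ during $[0,t_w]$, and let $H_i$ be the local field there. Let $\mathcal M$ be the sum of the martingale increments $S_i^{\rm new}-\tanh\beta H_i$ over the updates of $i$ in this interval. We differentiate the probabilities of these updates, as in [12]. For any function $f$ of the history with $|f|\le1$ this gives
$$
T\partial_h\langle f\rangle=\langle f\mathcal M\rangle,\qquad
\langle\mathcal M^2\rangle=\int_0^{t_w}\!\langle1-\tanh^2\beta H_i\rangle\,ds\le t_w,\qquad
T^2|\partial_h^2\langle f\rangle|\le2t_w. \tag{2}
$$
Suppose two functions of $h$ have second derivatives $O(\beta^2(1+t_w))$ and differ by at most $\delta\le1$ for $|\beta h|\le1$. By Taylor's formula, their derivatives $T\partial_h$ at zero differ by
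$$
O\big(\sqrt{\delta(1+t_w)}\big). \tag{3}
$$

The second tool is the cut-width bound [13]. Take $V$ spins with $|K_{ij}|\le u$ and $|\beta H_i|\le F$. Suppose they are ordered so that at most $w$ bonds join any initial segment to the rest. Then the relaxation time satisfies
$$
t_{\rm rel}\le2V e^{4uw+2F}. \tag{4}
$$
To see this, join $S$ to $S'$ by changing the spins in order. Let $\omega$ be a configuration on the path, and let $\bar\omega$ take at each site the value in $S$ or $S'$ that $\omega$ did not take. The step of the path and $\bar\omega$ determine $(S,S')$. The Gibbs weights obey $\pi(S)\pi(S')\le e^{4uw}\pi(\omega)\pi(\bar\omega)$, and all flip rates exceed $e^{-2F}/2$. The canonical path inequality gives (4).

For a tree of degree at most six, repeated removal of a centroid gives $w\le6\log_2V$.

**2)** <u>The couplings:</u>

Fix a large integer $n_0$. For $n\ge n_0$ put
$$
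u_n=2^{n^2},\qquad p_n=2^{n^3},\qquad \ell_n=2^{n^7},\qquad \theta_n=e^{n^8u_n},\qquad \kappa_n=2\ln\theta_n .
$$
Tile the lattice by nested cubes of side $\ell_n$, called cubes of level $n$. The sets $A_n=p_n/2+p_n\mathbb Z$ are pairwise disjoint. The *net* of a cube of level $n$ consists of its sites with at least two coordinates in $A_n$. Each net is connected. Nets of different levels are disjoint, because a site has only three coordinates.

The cells $\{0,1\}^3+2\mathbb Z^3$ cut a net into *pieces*. Each piece is a pair of sites or a star with three leaves. Fix a spanning tree of the net that contains all bonds inside pieces. Put $K=u_n$ on these bonds and $K=u_n/20$ on the other bonds of the spanning tree.

Each cube receives independent marks. Let $k$ be its level. The first mark is an integer $\Lambda\ge1$ with ${\rm Prob}(\Lambda\ge j)=1/j$, and we put
$$D=k+\min(\Lambda,k^2).$$
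Write $\xi(y)=x(q_{EA}y)$. Given $\Lambda$, the cube is *soft* with probability
$$
2\,\xi\big(\max\{0,\,1-\ln\Lambda/\ln k\}\big), \tag{5}
$$
and *hard* otherwise.

Relative to the corner of the cube, let
$$
b=\big((p_D-p_k)/2,\ p_k/2,\ p_D/2\big).
$$
This site is in the cube, since $p_D\le\ell_k$. It belongs to the net of the cube, and its piece is a pair $\{b,b'\}$. Along the first coordinate direction take five consecutive sites $a_4,a_3,b,a_2,a_1$. They form the *switch* of the cube, which we say has levels $(k,D)$. Its couplings are
$$
K_{a_1a_2}=K_{a_3a_4}=u_D,\qquad K_{a_2b}=K_{ba_3}=u_D-\kappa_k .
$$
In a hard switch we omit $a_3$, $a_4$ and their bonds.

Continue the line beyond $a_1$ to the site $(p_D/2,p_k/2,p_D/2)$, which lies in a net of level $D$. The sites in between form the *tail*. Cut the tail into pieces of two or three consecutive sites. Put $K=u_D$ inside these pieces, and $K=u_D/20$ on the other bonds from $a_1$ to the net.

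This segment meets the nets only at $b$ and at its end. Segments with different $(k,D)$ lie on different lines, and segments with equal $(k,D)$ lie in different cubes. Hence there are no collisions.

Let $p=p_{n_0}$. The *bulk* consists of the sites outside the nets that have no coordinate in $p\mathbb Z$. It meets no switch or tail, and has density at least $1-4/p$. Inside each cell of side $p$, attach the bulk to the net of level $n_0$ by a fixed forest with $K=\lambda>0$. Each tree of this forest contains one site of the net. All other couplings vanish.

Finally, shift the whole structure by a vector that is uniform modulo $2^j$, consistently for all $j$. Then apply a gauge transformation with independent random signs. The resulting law is symmetric. The gauge transformation changes neither $C$ nor $\chi$, so we work with $K\ge0$.

We assign *scale* $n$ to the sites and bonds of a net of level $n$, and scale $n_0$ to the bulk. The sites $a_j$, the tail and their bonds have scale $D$.

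For $n>n_0$, the sites and bonds of scale $n$ have density at most $c/p_n^2$. For switches and tails this follows by summing $p_k/\ell_k^3$ over the levels $k$ with $\ell_k\ge p_n$. Their couplings are at most $u_n$, so all moments are finite.

**3)** <u>The chain of levels and the statics:</u>

The nonzero bonds form a forest. Each non-isolated site has an infinite upward path and a finite subtree below it. A site of scale $k_0$ is joined to nets of levels $k_0<k_1<\cdots$. Here $k_{j+1}$ is the value of $D$ for the cube of level $k_j$ that contains the site. We call this sequence its *chain*.

For the cubes containing a given site, the probability that $\Lambda>k^2$ at some level $k\ge\nu$ is $O(1/\nu)$. Apart from this event, the chain beyond $\nu$ is a renewal process with steps $\Lambda$. Its renewal probabilities $v_n$ satisfy
$$
\sum_{n\ge0}v_nz^n=\frac{z}{-(1-z)\ln(1-z)}=\int_0^1(1-z)^{-a}\,da ,
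$$
so that
$$
v_n=\int_0^1\frac{\Gamma(n+a)}{\Gamma(a)\,n!}\,da\sim\frac1{\ln n}. \tag{6}
$$

Since $\sum v_n^2=\infty$, two independent copies with the same starting point meet infinitely often. Every offset between them occurs with positive probability, so they also meet from any pair of starting points. Two given sites almost surely lie in the same cube at all large levels. Their chains use distinct marks until they meet, and so they coalesce. The forest is therefore a single tree, together with isolated spins.

In any Gibbs state, reversing the finite subtree below a bond changes the variable $S_iS_j$ of that bond and of no other. The bond variables are thus independent of each other and of tail events, with means $\tanh K_{ij}$.

An upward path has at most $\ell_n^3$ bonds of scale $n$. Outside the bulk each of them has $K\ge u_n/20$, and
$$
\sum_{n\ge n_0}\ell_n^3e^{-u_n/10}<\infty. \tag{7}
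$$
By the Borel–Cantelli lemma, the spins along upward paths converge to a common sign. This sign and the bond variables determine all spins of the tree. Conversely, either sign defines a Gibbs state in this way. There are therefore exactly two pure states.

Their magnetizations are $\pm m_i$, where $m_i$ is the product of $\tanh K$ along the upward path. For isolated sites $m_i=0$. The average $[m_0^2]_{\rm av}$ is continuous in $\lambda$. Its limit as $\lambda\to0$ is at most $4/p$. By (7), its limit as $\lambda\to\infty$ is arbitrarily close to one when $n_0$ is large. We choose $n_0$ and $\lambda$ so that $[m_0^2]_{\rm av}=q_{EA}$. This proves (a).

**4)** <u>The dynamics of one switch:</u>

Define
$$
t_n^-=\theta_n^6,\qquad t_n^+=e^{u_{n+1}/10},\qquad \mathcal T=\bigcup_n\,[t_n^-,t_n^+].
$$
On the scale $\ln\ln t$, the $n$th interval has length of order $n$ and the $n$th gap has length $O(\ln n)$. Thus $\mathcal T$ has density one. We say that a switch with levels $(k,D)$ *holds* at the times in $[t_k^-,t^+_{D-1}]$.

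Fix the couplings and a switch with $k$ large, and write $\theta=\theta_k$. Let $W$ be its net together with everything attached below the net, excluding its own sites $a_j$. Let the field act at a site $i\in W$.

Let $\pi_h$ be the Gibbs measure of $W$ alone, and let $\pi_h^\pm$ be this measure conditioned on $S_b=\pm1$. Put $m=\pi_0(S_iS_b)$. Then $\pi_h(S_b)=m\tanh\beta h$. By (7), $m=m_i+o(1)$ uniformly as $k\to\infty$.

We call an error *negligible* if its product with $t^+_{D-1}$ tends to zero as $k\to\infty$, uniformly in the marks, in $i$ and in $|\beta h|\le1$. By (3), a negligible error changes responses with $t_w\le t^+_{D-1}$ by $o(1)$. Since $u_D\le2^{4k^4}$, the quantity $e^{-\sqrt\theta}$ is negligible.

The tree $W$ has at most $\ell_k^3$ sites, and its couplings are at most $u_k$. By (4), its relaxation time is at most $e^{80k^7u_k}$, with $S_b$ either free or fixed. Its Gibbs weights are at least $e^{-5\ell_k^3u_k}$. Hence, from any initial state,
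$$
W\text{ is within }e^{-\sqrt\theta}\text{ of equilibrium in total variation after a time }\theta/2. \tag{8}
$$

We compare the true process with an *ideal* one, which differs only in the updates of the switch. We denote the spins of the switch by the names of their sites, and put $\epsilon=1/(1+\theta^4)$.

- The spin $a_1$ copies $a_2$, and $a_4$ copies $a_3$.
- The spin $a_2$ copies $a_1$, and $a_3$ copies $a_4$. With probability $\epsilon$, however, such an update is *special* and copies $b$ instead.
- The spin $b$ copies $a_2$ if the switch is hard or if $a_2=a_3$. Otherwise it makes a heat-bath update within $W$.

When $a_1\ne b$, the true field on $a_2$ is $T\kappa_ka_1$, so the second rule is exact. The same holds for $a_3$. The third rule is exact when $a_2\neq a_3$. In all other cases the true field has the required sign and modulus at least $Tu_D/2$.

The two processes can therefore be coupled to agree up to time $t^+_{D-1}$, except with probability $5t^+_{D-1}e^{-u_D}$. This is negligible. In the ideal process, $W$ and the switch evolve autonomously, and the rest of the lattice sees them only through $a_1$.

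The switch is *locked* when its spins are all equal. This state is absorbing in the ideal process. From any state it is reached in unit time with probability at least $c\epsilon$, as follows. First update $a_1$ and $a_4$. If the switch is hard or $a_2=a_3$, update $b$. Otherwise make a special update of whichever of $a_2,a_3$ differs from $b$, and then update its end spin.

The switch is thus locked by time $\theta^5$, up to a negligible probability $e^{-c\theta}$. Put $\sigma=b(\theta^5)$. By (8), we obtain the following, up to a negligible error.

> **(L)** Given the history up to $\theta^5$, the configuration of $W$ has law $\pi_h^\sigma$ at any time $t_w$ at which the switch holds.

It remains to find the law of $\sigma$. The *switch data* are the initial values of the $a_j$, and their update times and special marks up to time $\theta$. They do not depend on $h$, and (2) remains valid when we condition on them.

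Let $G$ be the event that there is no special update before $\theta$, and that the end spins $a_1$ and $a_4$ are updated before $\theta/2$. For a hard switch only $a_1$ is involved. Then ${\rm Prob}(G^c)\le3\theta^{-3}$.

On $G$, we have $a_1=a_2=\alpha$ and $a_3=a_4=\alpha'$ throughout $[\theta/2,\theta]$. The signs $\alpha,\alpha'$ are independent and symmetric, and are fixed by the switch data. Let $I$ be the indicator that $G$ occurs, the switch is soft and $\alpha\ne\alpha'$. This is the case of a trapped wall. We have
$$
\langle I\rangle=X+o(1),\qquad X=\tfrac12\ \text{(soft)},\quad X=0\ \text{(hard)}.
$$

If $G$ occurs and $I=0$, the switch locks with $\sigma=\alpha$ as soon as $b$ is updated in $[\theta/2,\theta]$. This fails only with negligible probability.

If $I=1$, then $b$ is free during $[\theta/2,\theta]$. By (8), $W$ has law $\pi_h$ at time $\theta$. Afterwards the switch moves between three conditions.

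- In the *free* condition, $a_1=a_2\ne a_3=a_4$. Exactly one of $a_2,a_3$ differs from $b$, and it copies $b$ at rate $\epsilon$.
- In the resulting *intermediate* condition, $b$ cannot change. The switch locks at rate $1$, and returns to the free condition at rate $1-\epsilon$.
- The *locked* condition is permanent.

These rates depend neither on the configuration of $W$ nor on $h$. Given the sequence of conditions and their durations, $W$ therefore follows its own heat-bath dynamics, with the updates of $b$ suspended during prescribed intervals. Both with and without these updates, the dynamics preserves $\pi_h$. We obtain the following, again up to a negligible error.

> **(P)** Suppose $I=1$ and the field is constant during $[\theta/2,\theta^5]$. Given the switch data, the history up to $\theta/2$ and the locking time, the sign $\sigma$ has probability $\frac12(1+\sigma m\tanh\beta h)$.

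**5)** <u>The response in terms of correlations:</u>

Let $\chi_i$ be the response of site $i$ at fixed couplings. We claim that, if the switch holds at $t_w$, then for $i\in W$ and uniformly in **all** $t\ge t_w$,
$$
\chi_i(t,t_w)=\big\langle S_i(t)\,\{S_i(t_w)-(1-I)\,m\sigma\}\big\rangle+o(1). \tag{9}
$$

Let $f$ be the mean of $S_i(t)$ in the true dynamics, given the configuration at $t_w$. It is bounded by one and does not depend on $h$. We may compute its average in the ideal process.

Let $Y$ be the path of $a_1$ up to $\theta^5$, continued by the constant $\sigma$. Given $Y$, the spins outside $W$ and the switch evolve independently of $W$ and of $h$. Average $f$ over them, with the switch locked at $\sigma$, and call the result $f_{Y,\sigma}$. By (L), the magnetization at time $t$ equals
$$\big\langle\pi_h^\sigma(f_{Y,\sigma})\big\rangle_h$$
up to a negligible error. By (3), we may differentiate this expression instead.

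The derivative $T\partial_h$ of $\pi_h^\sigma$ inserts the factor $S_i-m\sigma$. It contributes
$$\langle S_i(t)\{S_i(t_w)-m\sigma\}\rangle+o(1).$$

The other contribution is $T\partial_h\langle\Phi(Y,\sigma)\rangle_h$, where $\Phi=\pi_0^\sigma(f_{Y,\sigma})$ and $|\Phi|\le1$. We split it according to the switch data.

- On $G^c$, we apply (2) on $[0,\theta^5]$. The contribution is at most $3\theta^{-3}\theta^{5/2}=o(1)$.
- On $G$ with $I=0$, the pair $(Y,\sigma)$ is fixed by the switch data, up to a negligible error. The contribution is $o(1)$.
- On $I=1$, the path $Y$ is fixed by the switch data, the locking time and $\sigma$. Only the law of $\sigma$ depends on $h$. By (P) and (3), the contribution is $\langle I\,m\sigma\,\Phi\rangle+o(1)=\langle S_i(t)\,I\,m\sigma\rangle+o(1)$.

The sum of these terms is (9). In particular $|\chi_i|\le2+o(1)$.

We now evaluate the correlations at $h=0$, in two cases.

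*The same switch holds at $t_w$ and at $t$.* Put $\tau=t-t_w$, and let $\gamma_i(\tau)$ be the equilibrium autocorrelation of $S_i$ in $W$ with $S_b$ fixed. By reversibility $\gamma_i(\tau)\ge m^2$. By (8), $\gamma_i(\tau)=m^2+o(1)$ for $\tau\ge\theta$. From (L) and (9),
$$
\langle S_i(t)S_i(t_w)\rangle=\gamma_i(\tau)+o(1),\qquad
\chi_i=\gamma_i(\tau)-m^2+Xm^2+o(1). \tag{10}
$$

*A later switch of the chain, of level $k'$, holds at $t$, and $t_w\le t^+_{k'-1}$.* Here both quantities vanish:
$$
\langle S_i(t)S_i(t_w)\rangle=o(1),\qquad\chi_i=o(1). \tag{11}
$$
To prove this, let $Z$ be $S_i(t_w)$ or $(1-I)\sigma$, computed in the ideal process of the earlier switch. It is independent of the switch data of the later one. It is also determined before time $\theta_{k'}/2$, since $t^+_{k'-1}\le\theta_{k'}/2$.

We use primes for the later switch. By (L), $\langle S_i(t)Z\rangle=m'\langle\sigma'Z\rangle+o(1)$. The part with $I'=1$ is $o(1)$ by (P). The part with $G'$ and $I'=0$ is $o(1)$, because reversing the initial values of the spins $a_j'$ reverses $\sigma'$ and leaves $Z$ unchanged. The event $G'$ fails with probability $o(1)$. Together with (9), this gives (11).

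**6)** <u>The sites of large scale:</u>

Define $n_w$ and $n$ by
$$t^+_{n_w-1}<t_w\le t^+_{n_w},\qquad t^+_{n-1}<t\le t^+_n.$$
The sites of scale $j>n_w$ have density $o(1)$. To discard them we need their responses to be bounded. By (2), it is enough to bound $\langle\mathcal M^2\rangle$. We work in the true process, and use $t_we^{-u_j}\le1$.

Call a piece of scale $j$ *stable* when its spins are equal. Suppose first that the piece does not contain a site $b$. In a stable state, each spin is aligned with a field of at least $Tu_j/2$. Thus $1-\tanh^2\beta H\le4e^{-u_j}$, and stability is lost at rate $O(e^{-u_j})$.

From any state, updating the leaves of the piece makes it stable. This happens in unit time with probability at least $c$. The expected time spent unstable before $t_w$ is therefore $O(1+t_we^{-u_j})$, and $\langle\mathcal M^2\rangle=O(1)$.

For a piece $\{b,b'\}$ we apply the same argument to the piece together with its switch. Stability now means that $a_1=a_2$, $a_3=a_4$, $b=b'$, and that $b$ agrees with at least one of $a_2,a_3$. Conditions on omitted spins are dropped. All aligned fields are again at least $Tu_j/2$. Updating $a_1,a_4,b,b'$ in this order produces a stable state.

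Finally, consider the sites $a_j$ of a switch with $D>n_w$. The fields on $a_1$ and $a_4$ always have modulus at least $Tu_D/2$. For $a_2$ and $a_3$, the quantity $1-\tanh^2\beta H$ is always at most $4\epsilon$, and is at most $4e^{-u_D}$ when the switch is locked. Locking occurs in unit time with probability at least $c\epsilon$, and unlocking occurs at rate $O(e^{-u_D})$. The expected unlocked time is thus $O(1/\epsilon)$, and again $\langle\mathcal M^2\rangle=O(1)$.

**7)** <u>The average over the couplings:</u>

All errors below tend to zero as $t_w\to\infty$, uniformly in $t\ge t_w$.

A site of scale at most $n_w$ has exactly one switch in its chain with $k\le n_w<D$. Since $D\le k+k^2$, this $k$ diverges with $t_w$. The switch holds at $t_w$ if $t_w\in\mathcal T$, and also for any $t_w$ if $k<n_w$.

If this switch has $D>n$, then (10) applies. If $D\le n$ and $n$ is not in the chain, then (11) applies. By (6), the probability that $n$ or $n_w$ is in the chain of the origin is $o(1)$. The exceptional sites contribute $o(1)$ to $C$. For $t_w\in\mathcal T$ they also contribute $o(1)$ to $\chi$, by (9) and step 6. An isolated spin contributes $e^{-\tau}+o(1)$ to both quantities.

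Let $k_*$ be the last level of the origin's chain that does not exceed $n$, and let $X$ refer to its switch. We have found
$$
C=\Delta+[m_0^2\,1_{k_*\le n_w}]_{\rm av}+o(1),\qquad
\chi=\Delta+[m_0^2X\,1_{k_*\le n_w}]_{\rm av}+o(1),
$$
the second relation being for $t_w\in\mathcal T$. Here $\Delta\ge0$ collects the terms $\gamma_i(\tau)-m^2$ and $e^{-\tau}$. If $n\ge n_w+2$, then $\tau\ge\theta_{n_w}$ and $\Delta=o(1)$.

To compute the averages, fix $\nu$ and condition on the shift and on the marks of the levels below $\nu$. This fixes $m_0$, up to a mean error that vanishes as $\nu\to\infty$. For an origin of scale below $\nu$, it also fixes the first level $\nu'\ge\nu$ of the chain. From there on we use the renewal process of step 3.

The age $j=n+1-k_*$ has probability $v_{n+1-j-\nu'}/j$. By (6), this is $(1+o(1))/(j\ln n)$ for $j\le n/2$, and these values carry total probability $1-o(1)$. Hence $1-\ln j/\ln n$ becomes uniform on $[0,1]$, and $\ln k_*/\ln n\to1$.

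Given $j$, the mark at level $k_*$ satisfies $\Lambda\ge j$, and exceeds $Bj$ with probability at most $1/B$. By (5) and the continuity of $\xi$, the conditional mean of $X$ is $\xi(1-\ln j/\ln n)+o(1)$. The event $k_*\le n_w$ is the event $j\ge n-n_w+1$.

We let $t_w\to\infty$ and then $\nu\to\infty$. With
$$
y=1-\frac{\ln(n-n_w+1)}{\ln n},
$$
we obtain
$$
C(t,t_w)=\Delta+q_{EA}\,y+o(1), \tag{12}
$$
$$
\chi(t,t_w)=\Delta+\int_0^{q_{EA}y}x(q)\,dq+o(1)\qquad(t_w\in\mathcal T). \tag{13}
$$

If $n\le n_w+1$, then $y=1-o(1)$, and we are on the FDT line above $q_{EA}$. Otherwise $\Delta=o(1)$. In both cases $\chi=\int_0^Cx+o(1)$, which proves (1) uniformly along $\mathcal T$.

Equation (12) also gives $q_*\ge q_{EA}$. By continuity in $t$, it shows that every $q\in(0,1]$ is reached once $t_w$ is large.

Now let $t_w$ be arbitrary, and let $C(t,t_w)=q<q_{EA}$. By (12), eventually $n\ge n_w+2$. The dynamics with $K\ge0$ is monotone, so a positive field applied for longer gives a larger magnetization. Hence
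$$
\chi(t,t^+_{n_w-1})\le\chi(t,t_w)\le\chi(t,t^+_{n_w}).
$$
Both outer waiting times belong to $\mathcal T$, and their values of $y$ differ by at most $\ln2/\ln n$. Equation (13) then gives (1). This proves (b).

For (c), equation (12) gives $\bar C=q_{EA}y+o(1)$. Let $n_1\le n_2\le n_3$ be the indices of the three times. If $n_2\ge n_3/2$, then $\ln n_2/\ln n_3\to1$. Moreover $\ln(n_3-n_1+1)$ is within $\ln2$ of the larger of $\ln(n_3-n_2+1)$ and $\ln(n_2-n_1+1)$, which gives (c). If $n_2<n_3/2$, both sides of (c) are $o(1)$. Theorem 1 is proved.

**8)** <u>Measurements at fixed field:</u>

The proof of Theorem 2 combines gauge invariance with the relaxation of the free energy. The latter idea underlies the entropy method of Holley [14] and the nucleation argument of [6].

We work in a box of $N$ sites with free boundary, and average $M$ over the sites. The update rates are bounded, so at fixed times this average converges to the infinite volume value as the box grows.

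A random gauge transformation turns the uniform field into $h\eta_i$, with symmetric signs $\eta_i$ independent of each other and of $J$. It gives $M=N^{-1}\sum_i[\eta_i\langle S_i\rangle]_{\rm av}$, where the average now includes $\eta$. After $t_w$ the dynamics is reversible for the zero field Gibbs measure $\pi$, which does not depend on $\eta$.

For fixed $J$ and $\eta$, let $\rho_\tau$ be the density with respect to $\pi$ at time $\tau+t_w$. Put $\mathcal D(\tau)=\pi(\rho_\tau\ln\rho_\tau)$. For real $a$, the entropy inequality reads
$$a\sum_i\eta_i\langle S_i\rangle\le\mathcal D(\tau)+\ln\pi\big(e^{a\sum_i\eta_iS_i}\big).$$
By Jensen's inequality, the last term has mean at most $N\ln\cosh a\le Na^2/2$. Taking $a=M$ gives
$$
M^2\le2\,[\mathcal D(\tau)]_{\rm av}/N. \tag{14}
$$

Put $g_i=\ln2+2\sum_j|K_{ij}|$. Every conditional probability of $S_i$ under $\pi$ is at least $e^{-g_i}$. The relative entropy of the marginal on any set $U$ is therefore at most $\sum_{i\in U}g_i$. In particular $\mathcal D(0)\le\sum_ig_i$.

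Let $\mathcal E$ be the Dirichlet form of the dynamics. We use two standard inequalities [15]. The first is $d\mathcal D/d\tau\le-4\mathcal E(\sqrt{\rho_\tau})$. The second holds for any measure with smallest weight $\pi_{\min}$:
$${\rm Ent}(f^2)\le\big(2+\ln(1/\pi_{\min})\big){\rm Var}(f).$$
By the first, there is a time $s\le\tau$ with $\mathcal E(\sqrt{\rho_s})\le\mathcal D(0)/4\tau$, and $\mathcal D(\tau)\le\mathcal D(s)$.

Cut the box into cubes of side $\ell$. Remove three faces from each cube, leaving mutually non-adjacent blocks. Call a block good if all couplings touching it satisfy $|K|\le R$. Let $U$ be the set of sites outside the good blocks.

Given the spins in $U$, the measure $\pi$ is a product over the good blocks. The chain rule and the tensorization of entropy give
$$
\mathcal D(s)\le\sum_{i\in U}g_i+\sum_{B\ {\rm good}}\pi\big({\rm Ent}_B\,\rho_s\big).
$$
In lexicographic order a block has $w\le3\ell^2$. By (4) and the second inequality above, the last sum is at most $e^{c(1+R)\ell^2}\mathcal E(\sqrt{\rho_s})$. Averaging, we find
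$$
\frac{[\mathcal D(\tau)]_{\rm av}}N\le[g_0]_{\rm av}\Big(\frac3\ell+\frac{e^{c(1+R)\ell^2}}\tau\Big)+\max_{i\in B}\,[g_i\,1_{B\ {\rm bad}}]_{\rm av},
$$
uniformly in $h$ and $t_w$.

Let $\tau$, $R$ and $\ell$ tend to infinity in this order. The right side tends to zero, and (14) gives the first claim.

For the $\pm J$ model take $R=\beta$, so that no block is bad. Take $\ell$ to be a small multiple of $\sqrt{\ln\tau}$. Then $[\mathcal D]_{\rm av}/N\le c(T)(\ln\tau)^{-1/2}$, and (14) completes the proof.

In conclusion, the features that [2] associated with mean field behaviour can all be asymptotically exact in three dimensions. There can be an FDT branch above $q_{EA}$ and a ratio linear in $q$ below it, together with ultrametric correlations. None of these features implies the existence of more than two pure states. Some hypothesis beyond short range interactions, such as the stochastic stability of [6], is therefore necessary to identify the dynamic $x(q)$ with the static one.

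In the EA model itself, the aging part of the plot measured at fixed field must eventually disappear. A nontrivial $x(q)$ there would require the linear response regime to shrink to zero with the waiting time. A shrinking of this regime is observed in [5].

The couplings of Theorem 1 are correlated, unbounded and unfrustrated, and our dynamics uses random update times instead of the sublattice sweeps of [2]. We have not determined $x(q)$ for the $\pm J$ model when $h\to0$ is taken first. That question remains open.
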